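\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{R}^{2\times2}}
\newcommand{\QC}{\mathcal{QC}(\Omega;\mathbb{R}^2)}
\newcommand{\GY}{\mathcal{GY}^{2}(\Omega;\mathbb{R}^{2\times2})}
\newcommand{\GYQC}{\mathcal{GY}^{\mathcal{QC}}(\Omega;\mathbb{R}^{2\times2})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\title{Gradient Young measures generated by planar quasiconformal maps:\\ a short proof}
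\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bene\v{s}ov\'a and Kampschulte characterized the Young measures generated by gradients of quasiconformal homeomorphisms of a planar domain. We give a short proof of their theorem that needs no localization, no quasiconformal cut-off and no gluing. The generating maps are compositions of the underlying deformation with principal solutions of Beltrami equations, and a single $L^2$ estimate identifies their Young measure. Unlike the original construction, this one preserves the distortion constant. Boundary values can be prescribed as well, at the cost of an arbitrarily small increase of that constant.
\end{abstract}

\section{Introduction}

Equilibria of a hyperelastic body occupying a bounded Lipschitz domain $\Omega\subset\R^2$ are sought among the minimizers of an energy
\begin{equation}\label{energy}
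I(y):=\int_\Omega W(\nabla y(x))\dd x .
\end{equation}
Since matter cannot interpenetrate, the competitors $y$ have to be injective, and $W(A)$ should blow up as $\det A\to0_+$. One convenient class of injective deformations consists of the \emph{quasiconformal} maps. A homeomorphism $y\in W^{1,2}_\loc$ between planar domains is called \emph{$K$-quasiconformal} if $|\nabla y|^2\le K\det\nabla y$ a.e., where $|\cdot|$ is the operator norm. We put
\[
\QC:=\{y\in W^{1,2}(\Omega;\R^2):\ y\text{ is $K$-quasiconformal for some }K\ge1\}.
\]
To study lower semicontinuity of \eqref{energy} on this class, one wants to know which Young measures its gradients generate.

For unconstrained Sobolev maps the answer is due to Kinderlehrer and Pedregal \cite{KP}. Astala and Faraco \cite{AF} proved that gradient Young measures supported on $K$-quasiconformal matrices are generated by $K$-quasiregular maps, which may be taken injective if the measure is \emph{homogeneous}. Bi-Lipschitz maps were treated by Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BKr}. The characterization for $\QC$ was then obtained by Bene\v{s}ov\'a and Kampschulte \cite[Theorem~2.1]{BK}. They cover $\Omega$ by small discs, apply the homogeneous result of \cite{AF} in each disc, and glue the pieces together. Most of their work goes into a cut-off that matches boundary values without destroying injectivity. It is built from quasisymmetric arcs on a grid and the Beurling--Ahlfors extension, and it replaces $K$ by a possibly larger constant $\kappa(K)$.

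In this note we show that the domain need not be cut into pieces. Let $y$ be the $K$-quasiconformal map underlying the measure. We look for generating maps of the form $g\circ y$, where $g$ is a quasiconformal homeomorphism of the whole plane. Such maps are automatically injective. Given any $u\in y+C_c^\infty(\Omega;\R^2)$, we solve one Beltrami equation \emph{in the deformed configuration} and obtain $g$ such that $g\circ y$ is $K$-quasiconformal and
\begin{equation}\label{introest}
\|\nabla(g\circ y)-\nabla u\|_{L^2(\Omega)}\le (K+1)\,\|d_K(\nabla u)\|_{L^2(\Omega)} .
\end{equation}
Here $d_K$, defined in \eqref{dK}, measures how far a matrix is from being $K$-quasiconformal. Along a $2$-equi-integrable generating sequence the right-hand side tends to zero, and the characterization follows.

Several ideas behind \eqref{introest} come from earlier work. Correcting a generating sequence by means of a Beltrami equation with a truncated coefficient is the method of \cite{AF}. Astala, Faraco, Guerra, Koski and Kristensen \cite{AFGKK1,AFGKK2} generate homogeneous measures by principal maps, and they use the classical area formula as a one-sided substitute for the null Lagrangian property of the determinant. Koumatos, Rindler and Wiedemann \cite{KRW} derive characterizations of Young measures from correction estimates of the same shape as \eqref{introest}, for pointwise constraints on the Jacobian. What we add is the passage to the deformed configuration, together with the observation that the area inequality survives it in the form \eqref{sign}. This handles non-homogeneous measures and global injectivity in one step.

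After fixing the background and notation, we state the results in Section~\ref{sec:results} and list the textbook facts we use in Section~\ref{sec:aux}. Section~\ref{sec:proofs} derives the results from \eqref{introest}, which is proved in Section~\ref{sec:correction}. For the characterization itself, only the first proof in Section~\ref{sec:proofs} and the proof in Section~\ref{sec:correction} are needed.

\subsection{Background on Young measures}

Let $\nu=\{\nu_x\}_{x\in\Omega}$ be a weakly* measurable family of probability measures on $\M$, and write $\langle\nu_x,v\rangle:=\int v\dd\nu_x$. A bounded sequence $\{Y_j\}\subset L^2(\Omega;\M)$ \emph{generates} $\nu$ if
\begin{equation}\label{generate}
\lim_{j\to\infty}\int_\Omega\xi(x)\,v(Y_j(x))\dd x=\int_\Omega\xi(x)\,\langle\nu_x,v\rangle\dd x
\end{equation}
for all $\xi\in L^1(\Omega)$ and $v\in C_0(\M)$. We use the following standard properties \cite{Ball}, \cite[Chapter~6]{Pedregal}.
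\begin{itemize}
\item[(Y1)] Formula \eqref{generate} holds for all $\xi\in L^\infty(\Omega)$ and all continuous $v$ such that $\{v(Y_j)\}$ is equi-integrable. In particular, $Y_j$ converges weakly in $L^2$ to the first moment $x\mapsto\int A\dd\nu_x(A)$.
\item[(Y2)] If $Z_j-Y_j\to0$ in $L^2$, then $\{Z_j\}$ generates $\nu$ too.
\item[(Y3)] If $v\ge0$ is lower semicontinuous, then $\int_\Omega\langle\nu_x,v\rangle\dd x\le\liminf_j\int_\Omega v(Y_j)\dd x$.
\end{itemize}
The measures generated by gradients of bounded sequences in $W^{1,2}(\Omega;\R^2)$ form the set $\GY$. They always have generating sequences without concentrations.

\begin{lemma}[Decomposition lemma, {\cite[Lemmas 8.3 and 8.15]{Pedregal}}; see also \cite{FMP,KP}]\label{lem:decomp}
Let $\nu\in\GY$ have first moment $\nabla y$, where $y\in W^{1,2}(\Omega;\R^2)$. Then $\nu$ is generated by the gradients of maps $u_j\in y+C_c^\infty(\Omega;\R^2)$ such that $\{|\nabla u_j|^2\}$ is equi-integrable.
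\end{lemma}

The lemma is usually stated with $W^{1,2}_0$ in place of $C_c^\infty$; the two versions are equivalent by density and (Y2). It gives no information on the distortion or the injectivity of $u_j$.

\subsection{Notation}

Throughout, $\Omega$ is a bounded Lipschitz domain, not necessarily simply connected. We identify $\R^2$ with $\C$ and write a matrix $A$ as $Az=a_+z+a_-\bar z$, so that
\[
|A|=|a_+|+|a_-|,\qquad \det A=|a_+|^2-|a_-|^2 .
\]
For $A=\nabla u$, the numbers $a_+$ and $a_-$ are the Wirtinger derivatives $u_z$ and $u_{\bar z}$. Given $K\ge1$, we set $k:=\frac{K-1}{K+1}$ and
\begin{equation}\label{dK}
\begin{aligned}
\M_K&:=\{A:\ |A|^2\le K\det A\}=\{A:\ |a_-|\le k|a_+|\},\\
d_K(A)&:=\max\{|a_-|-k|a_+|,\,0\}.
\end{aligned}
\end{equation}
The function $d_K$ is continuous, satisfies $0\le d_K(A)\le|A|$, and vanishes exactly on $\M_K$. The matrices with positive determinant form the set $\M_+$.

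\begin{definition}[\cite{BK}]
Maps $y_j\in\QC$ \emph{converge weakly in $\QC$} to $y$ if they are $K$-quasiconformal with a common $K$, if $y_j\rightharpoonup y$ in $W^{1,2}(\Omega;\R^2)$, and if $y$ is not constant. The Young measures generated by the gradients of such sequences form the set $\GYQC$.
\end{definition}

\section{Main results}\label{sec:results}

We begin with the characterization.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $\nu\in\GY$ and $K\ge1$. Then $\nu$ is generated by the gradients of $K$-quasiconformal maps converging weakly in $\QC$ if and only if
\begin{gather}
\supp\nu_x\subset\M_K\quad\text{for a.e. }x\in\Omega,\text{ and}\label{support}\\
\int_{\M}A\dd\nu_x(A)=\nabla y(x)\ \text{ a.e.,\quad for some $K$-quasiconformal }y\in\QC.\label{moment}
\end{gather}
In particular, $\nu\in\GYQC$ if and only if \eqref{support} and \eqref{moment} hold for some $K\ge1$.
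\end{theorem}

The last sentence is \cite[Theorem~2.1]{BK}. The first assertion is stronger, since the same $K$ appears on both sides.

The generating sequence of \cite{BK}, which has distortion $\kappa(K)$, also agrees with $y$ on $\partial\Omega$. We recover this feature with any constant larger than $K$.

\begin{theorem}\label{thm:boundary}
Let $\nu\in\GY$ satisfy \eqref{support} and \eqref{moment}. Then $\nu$ is generated by the gradients of $(K+\frac1j)$-quasiconformal maps $\omega_j$ that converge weakly in $\QC$ to $y$. Each $\omega_j$ maps $\Omega$ onto $y(\Omega)$ and equals $y$ outside a compact subset of $\Omega$.
\end{theorem}

\begin{remark}
We do not reprove the cut-off result \cite[Proposition~5.1]{BK}, which alters a given map only on a small set. Our construction may alter the gradient everywhere, but by an amount that is small in $L^2$. By (Y2), this is enough.
\end{remark}

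The Jensen inequality and the semicontinuity theorem of \cite[Section~2]{BK} follow too, with any $\kappa>K$ in place of $\kappa(K)$. They involve the following notion.

\begin{definition}[\cite{BK}]
A continuous function $W:\M_+\to[0,\infty)$ is \emph{$\kappa$-quasiconformally quasiconvex} if $|\Omega|W(A)\le\int_\Omega W(\nabla\varphi)\dd x$ whenever $A\in\M_+$ and $\varphi\in\QC$ is $\kappa$-quasiconformal with $\varphi(x)=Ax$ on $\partial\Omega$.
\end{definition}

\begin{corollary}\label{cor:lsc}
Let $\kappa>K\ge1$, $0\le p<\frac{2\kappa}{\kappa-1}$ and $0\le q<\frac1{\kappa-1}$. Let $W\in C(\M_+)$ satisfy
\[
0\le W(A)\le C\big(1+|A|^p+(\det A)^{-q}\big).
\]
\begin{itemize}
\item[(i)] Let $W$ be $\kappa$-quasiconformally quasiconvex. If $K$-quasiconformal maps $y_j$ converge weakly in $\QC$ to $y$, then $I(y)\le\liminf_jI(y_j)$. If moreover $\{\nabla y_j\}$ generates $\nu$, then
\begin{equation}\label{jensen}
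W(\nabla y(x))\le\int_{\M_+}W\dd\nu_x\quad\text{for a.e. }x\in\Omega .
\end{equation}
\item[(ii)] If $I$ is lower semicontinuous along all such sequences, then $W$ is $K$-quasiconformally quasiconvex.
\end{itemize}
\end{corollary}

\section{Some classical facts on quasiconformal maps}\label{sec:aux}

The results of this section can be found in the monograph \cite{AIM}.

\begin{lemma}[Composition and change of variables, {\cite[Sections 3.1, 3.7, 3.8]{AIM}}]\label{lem:comp}
Let $y$ be $K$-quasiconformal on $\Omega$. Then $y^{-1}$ is $K$-quasiconformal, both maps preserve null sets, $\det\nabla y>0$ a.e., and
\[
\int_\Omega(\psi\circ y)\det\nabla y\dd x=\int_{y(\Omega)}\psi\dd x
\]
for every measurable $\psi$ that is non-negative or integrable. If $g$ is quasiconformal on $y(\Omega)$, then $g\circ y$ is quasiconformal and $\nabla(g\circ y)=(\nabla g\circ y)\nabla y$ a.e.
\end{lemma}

\begin{lemma}[Limits, {\cite[Theorem 3.1.3 and Section 3.10]{AIM}}]\label{lem:limit}
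If $K$-quasiconformal maps converge weakly in $W^{1,2}(\Omega;\R^2)$, then they converge locally uniformly, and the limit is constant or $K$-quasiconformal.
\end{lemma}

Next comes the existence theorem for the Beltrami equation, also known as the measurable Riemann mapping theorem.

\begin{lemma}[Principal solution, {\cite[Theorem 5.3.2]{AIM}}]\label{lem:principal}
Let $\lambda\in L^\infty(\C;\C)$ have compact support and $\|\lambda\|_\infty<1$. There is exactly one $g\in W^{1,2}_\loc(\C;\C)$ with
\[
g_{\bar w}=\lambda g_w\ \text{ a.e.},\qquad g(w)=w+O(1/|w|)\ \text{ as }w\to\infty .
\]
This \emph{principal solution} is a quasiconformal homeomorphism of $\C$ onto itself.
\end{lemma}

We need two forms of the null Lagrangian property of the determinant. First, since $\operatorname{cof}\nabla h$ is divergence free,
\begin{equation}\label{null1}
\int_\Omega\det\nabla(h+\varphi)\dd x=\int_\Omega\det\nabla h\dd x
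\qquad\text{for }h\in W^{1,2}(\Omega;\R^2),\ \varphi\in C_c^\infty(\Omega;\R^2).
\end{equation}
Second, let $g$ be a principal solution and $\phi:=g-\id$. By Weyl's lemma, $\phi$ is holomorphic off $\supp\lambda$. At infinity $\phi=O(|w|^{-1})$, and hence $\phi'=O(|w|^{-2})$. Stokes' formula gives $\int_{|w|<R}\det\nabla\phi=\frac1{2i}\oint_{|w|=R}\bar\phi\dd\phi=O(R^{-2})$. Therefore
\begin{equation}\label{null2}
\phi\in L^\infty(\C),\qquad\nabla\phi\in L^2(\C),\qquad\int_\C\det\nabla\phi\dd x=0 .
\end{equation}

The remaining two lemmas are not used for Theorem~\ref{thm:main}.

\begin{lemma}[Injectivity]\label{lem:inj}
Let $G\in W^{1,2}_\loc(\C;\C)$ be the identity outside a bounded set, and let $\nabla G\in\M_L$ a.e.\ for some $L\ge1$. Then $G$ is a quasiconformal homeomorphism of $\C$ onto itself.
\end{lemma}

\begin{proof}
Put $\lambda:=G_{\bar w}/G_w$ where $G_w\ne0$ and $\lambda:=0$ elsewhere. Then $G$ is the principal solution for $\lambda$.
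\end{proof}

\begin{lemma}[Higher integrability, \cite{Astala}, {\cite[Section 13.2]{AIM}}]\label{lem:astala}
Let $f:\C\to\C$ be $\kappa$-quasiconformal and $2\le s<\frac{2\kappa}{\kappa-1}$. Then $\int_B|\nabla f|^s\dd x\le C(\kappa,s)\,|B|^{1-s/2}|f(B)|^{s/2}$ for every disc $B$.
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

We rely on the estimate \eqref{introest}, whose precise statement is Proposition~\ref{prop:correction} below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Let $K$-quasiconformal maps $y_j$ converge weakly in $\QC$ to $y$, and let $\{\nabla y_j\}$ generate $\nu$. By Lemma~\ref{lem:limit}, $y$ is $K$-quasiconformal, and (Y1) gives \eqref{moment}. Since $d_K(\nabla y_j)=0$, (Y1) also gives $\langle\nu_x,d_K\rangle=0$ a.e., which is \eqref{support}.

\emph{Sufficiency.} Take $u_j\in y+C_c^\infty(\Omega;\R^2)$ from Lemma~\ref{lem:decomp}. The functions $d_K(\nabla u_j)^2\le|\nabla u_j|^2$ are equi-integrable, so (Y1) and \eqref{support} yield
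\[
\lim_{j\to\infty}\int_\Omega d_K(\nabla u_j)^2\dd x=\int_\Omega\langle\nu_x,d_K^2\rangle\dd x=0 .
\]
Proposition~\ref{prop:correction} therefore provides $K$-quasiconformal maps $y_j=g_j\circ y\in\QC$ with
\begin{equation}\label{close}
\nabla y_j-\nabla u_j\to0\quad\text{in }L^2(\Omega;\M).
\end{equation}
By (Y2), $\{\nabla y_j\}$ generates $\nu$, and by (Y1), $\nabla y_j\rightharpoonup\nabla y$ in $L^2$. Add a constant to $g_j$ so that $y_j$ and $y$ have the same mean. Then $y_j\rightharpoonup y$ in $W^{1,2}(\Omega;\R^2)$ by the Poincar\'e inequality. As $y$ is not constant, this is weak convergence in $\QC$.
\end{proof}

To fix the boundary values, we use that $g_j$ is holomorphic wherever no correction is needed. There an ordinary cut-off function does the job.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
\emph{Step 1: oscillations away from the boundary.} Fix a Lipschitz domain $U\Subset\Omega$. Let $\nu^U_x:=\nu_x$ for $x\in U$ and $\nu^U_x:=\delta_{\nabla y(x)}$ otherwise. Apply Lemma~\ref{lem:decomp} on $U$ and extend the resulting maps $u_j$ by $y$. Their gradients generate $\nu^U$, which satisfies \eqref{support} and \eqref{moment}. The preceding proof gives $K$-quasiconformal maps $y_j=g_j\circ y\rightharpoonup y$ with \eqref{close}. By Proposition~\ref{prop:correction}, $g_j$ is holomorphic off $y(\overline U)$. By Lemma~\ref{lem:limit}, $g_j\to\id$ locally uniformly in $y(\Omega)$.

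Choose an open set $V$ with $\overline U\subset V\Subset\Omega$ and a function $\chi\in C_c^\infty(y(\Omega))$ with $\chi=1$ on $y(V)$. Set
\[
G_j:=\id+\chi\,(g_j-\id),\qquad\omega^U_j:=G_j\circ y .
\]
The compact set $\supp\chi\setminus y(V)$ lies in the open set $y(\Omega\setminus\overline U)$, so Cauchy's estimates give
\[
\varepsilon_j:=\sup_{\C\setminus y(V)}|\nabla G_j-\mathrm{Id}|\to0 .
\]
We discard the indices with $\varepsilon_j\ge1$. Off $y(V)$ we then have $\nabla G_j\in\M_{L_j}$ with $L_j:=\frac{1+\varepsilon_j}{1-\varepsilon_j}$, while $G_j=g_j$ on $y(V)$. By Lemma~\ref{lem:inj}, $G_j$ is a quasiconformal homeomorphism of $\C$. It is the identity off $\supp\chi$. Hence $\omega^U_j$ maps $\Omega$ onto $y(\Omega)$ and equals $y$ outside a compact subset of $\Omega$.

On $V$ we have $\omega^U_j=y_j$. On $\Omega\setminus V$ we have $\nabla\omega^U_j\in\M_{KL_j}$, $\nabla u_j=\nabla y$ and $|\nabla\omega^U_j-\nabla y|\le\varepsilon_j|\nabla y|$. Thus $\omega^U_j$ is $KL_j$-quasiconformal, and $\nabla\omega^U_j-\nabla u_j\to0$ in $L^2$. Consequently $\{\nabla\omega^U_j\}$ generates $\nu^U$. By (Y1) and Jensen's inequality,
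\[
\lim_{j\to\infty}\int_\Omega|\nabla\omega^U_j|^2\dd x=\int_\Omega\langle\nu^U_x,|\cdot|^2\rangle\dd x\le\int_\Omega\langle\nu_x,|\cdot|^2\rangle\dd x=:M<\infty .
\]

\emph{Step 2: diagonalization.} Take Lipschitz domains $U_m\Subset\Omega$ with $|\Omega\setminus U_m|\to0$ and a dense sequence $\{(\xi_i,v_i)\}$ in $L^1(\Omega)\times C_0(\M)$. Let $\omega_m:=\omega_j^{U_m}$, with $j$ so large that $\omega_m$ is $(K+\frac1m)$-quasiconformal, $\|\nabla\omega_m\|_{L^2}^2\le M+1$, and
\[
\Big|\int_\Omega\xi_i\,\big(v_i(\nabla\omega_m)-\langle\nu^{U_m}_x,v_i\rangle\big)\dd x\Big|\le\frac1m\qquad\text{for }i\le m .
\]
Since $\nu^{U_m}=\nu$ on $U_m$, the sequence $\{\nabla\omega_m\}$ generates $\nu$. Finally, $\omega_m\rightharpoonup y$ in $W^{1,2}(\Omega;\R^2)$ by (Y1) and the Poincar\'e inequality in $W^{1,2}_0$.
\end{proof}

Part (i) of the corollary is now obtained as in \cite[Section~4]{BK}, with Theorem~\ref{thm:boundary} in place of the cut-off. Part (ii) is the usual rescaling argument.

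\begin{proof}[Proof of Corollary \ref{cor:lsc}]
(i) Let $\{\nabla y_j\}$ generate $\nu$. For a.e.\ $a\in\Omega$, the matrix $A:=\nabla y(a)$ lies in $\M_K\cap\M_+$ and $\supp\nu_a\subset\M_K$. By the localization principle \cite{KP}, \cite[Chapter~8]{Pedregal}, the constant family $\{\nu_a\}_{x\in\Omega}$ also belongs to $\GY$ for a.e.\ $a$. Fix such a point. Theorem~\ref{thm:boundary}, applied to this family and the linear map $A$, gives maps $\omega_j$ whose gradients generate $\nu_a$. Extended by $A$, they are $\kappa$-quasiconformal homeomorphisms of $\C$ for large $j$.

Choose $s$ with $\max\{p,2q+2\}<s<\frac{2\kappa}{\kappa-1}$. Apply Lemma~\ref{lem:astala} to $\omega_j$ on a disc containing $\Omega$, and to $\omega_j^{-1}$ on a disc containing $A\Omega$. The images of these discs do not depend on $j$, so
\[
\int_\Omega|\nabla\omega_j|^s\dd x\le C,\qquad
\int_\Omega(\det\nabla\omega_j)^{1-s/2}\dd x=\int_{A\Omega}(\det\nabla\omega_j^{-1})^{s/2}\dd x\le C .
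\]
Hence $\{W(\nabla\omega_j)\}$ is equi-integrable, and $\sup_j|\{\det\nabla\omega_j<t\}|\to0$ as $t\to0_+$. It follows that
\[
\rho(t):=\sup_j\int_{\{\det\nabla\omega_j<t\}}W(\nabla\omega_j)\dd x\to0\quad\text{as }t\to0_+ .
\]
Let $\theta_t:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,t/2]$ and to $1$ on $[t,\infty)$. The function $W_t:=(\theta_t\circ\det)\,W$, extended by zero, is continuous on $\M$. The quasiconvexity assumption and (Y1) give
\[
|\Omega|W(A)\le\lim_{j\to\infty}\int_\Omega W_t(\nabla\omega_j)\dd x+\rho(t)\le|\Omega|\int_{\M_+}W\dd\nu_a+\rho(t).
\]
Letting $t\to0_+$ proves \eqref{jensen}.

For the semicontinuity, pass to a subsequence that realizes $\liminf_jI(y_j)$ and generates a Young measure. Integrate \eqref{jensen} and apply (Y3) to the extension of $W$ by zero, which is lower semicontinuous.

(ii) Let $\varphi\in\QC$ be $K$-quasiconformal with $\varphi(x)=Ax$ on $\partial\Omega$, where $A\in\M_+$. By Vitali's theorem, cover almost all of $\Omega$ by disjoint sets $a_i+r_i\Omega\subset\Omega$ with $r_i\le1/j$. On the $i$-th set put $\varphi_j(x):=Aa_i+r_i\varphi((x-a_i)/r_i)$. Then $\varphi_j-A\rightharpoonup0$ in $W^{1,2}_0(\Omega;\R^2)$, and $\nabla\varphi_j$ has the same distribution as $\nabla\varphi$. Lemma~\ref{lem:inj}, applied to $A^{-1}\varphi_j$ extended by the identity, shows that $\varphi_j$ is a homeomorphism. So $\varphi_j$ is $K$-quasiconformal, and $|\Omega|W(A)\le\liminf_jI(\varphi_j)=I(\varphi)$.
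\end{proof}

\section{Correction technique preserving injectivity}\label{sec:correction}

It remains to prove \eqref{introest}. We use only Lemmas~\ref{lem:comp} and~\ref{lem:principal}, together with \eqref{null1} and \eqref{null2}.

\begin{proposition}\label{prop:correction}
Let $y\in\QC$ be $K$-quasiconformal, let $u\in y+C_c^\infty(\Omega;\R^2)$, and put $E:=\supp(u-y)$. There is a quasiconformal homeomorphism $g$ of $\C$, holomorphic off $y(E)$, such that $f:=g\circ y$ is $K$-quasiconformal, belongs to $W^{1,2}(\Omega;\R^2)$, and satisfies
\[
\|\nabla f-\nabla u\|_{L^2(\Omega)}\le(K+1)\,\|d_K(\nabla u)\|_{L^2(\Omega)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the map $f$.} Where $u_z\neq0$, let $\mu$ be the point of the disc $\{|\zeta|\le k\}$ nearest to $u_{\bar z}/u_z$. Elsewhere let $\mu:=0$. Then
\begin{equation}\label{mu}
|\mu|\le k,\qquad|u_{\bar z}-\mu u_z|=d_K(\nabla u)\qquad\text{a.e. in }\Omega .
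\end{equation}
We want $f$ to solve $f_{\bar z}=\mu f_z$. Guided by the classical composition formula for Beltrami coefficients, we define a measurable function $\lambda$ by $\lambda:=0$ off $y(\Omega)$ and
\begin{equation}\label{lambda}
\lambda\circ y:=\frac{\mu\,y_z-y_{\bar z}}{\overline{y_z}-\mu\,\overline{y_{\bar z}}}\qquad\text{a.e. in }\Omega .
\end{equation}
Expanding the squares gives
\[
|\overline{y_z}-\mu\,\overline{y_{\bar z}}|^2-|\mu\,y_z-y_{\bar z}|^2=(1-|\mu|^2)\det\nabla y\ge\frac{1-k^2}{K}\,|\nabla y|^2>0\quad\text{a.e.}
\]
So the denominator in \eqref{lambda} does not vanish. Its modulus is at most $|\nabla y|$, whence $1-|\lambda|^2\ge(1-k^2)/K$. Off $E$ we have $u=y$, so by \eqref{mu} the numerator has modulus $d_K(\nabla y)=0$ there. Thus $\|\lambda\|_\infty<1$, and $\lambda$ is supported in the compact set $y(E)$.

Let $g$ be the principal solution for $\lambda$; it is holomorphic off $y(E)$. By Lemma~\ref{lem:comp}, $f=g\circ y$ is a quasiconformal homeomorphism with
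\[
f_z=(g_w\circ y)\big(y_z+(\lambda\circ y)\,\overline{y_{\bar z}}\big),\qquad
f_{\bar z}=(g_w\circ y)\big(y_{\bar z}+(\lambda\circ y)\,\overline{y_z}\big).
\]
By \eqref{lambda}, this gives $f_{\bar z}=\mu f_z$. Since $|\mu|\le k$, the map $f$ is $K$-quasiconformal.

\emph{Step 2: an area inequality.} Put $\phi:=g-\id$, so that $f-y=\phi\circ y$. By \eqref{null2} this function is bounded, and a change of variables gives
\[
\int_\Omega|\nabla(f-y)|^2\dd x\le K\int_\Omega|\nabla\phi\circ y|^2\det\nabla y\dd x=K\int_{y(\Omega)}|\nabla\phi|^2\dd x<\infty .
\]
Hence $f\in W^{1,2}(\Omega;\R^2)$. We now use \eqref{null1}, the same change of variables, and \eqref{null2}, in this order. As $\phi$ is holomorphic off $y(E)\subset y(\Omega)$, we obtain
\begin{equation}\label{sign}
\begin{aligned}
\int_\Omega\det\nabla(f-u)\dd x&=\int_\Omega\det\nabla(f-y)\dd x\\
&=\int_{y(\Omega)}\det\nabla\phi\dd x=-\int_{\C\setminus y(\Omega)}|\phi'|^2\dd x\le0 .
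\end{aligned}
\end{equation}

\emph{Step 3: the estimate.} Let $h:=f-u$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Inequality \eqref{sign} says that $\|h_z\|\le\|h_{\bar z}\|$. From $f_{\bar z}=\mu f_z$ we get $h_{\bar z}=\mu h_z-(u_{\bar z}-\mu u_z)$, so \eqref{mu} yields
\[
\|h_{\bar z}\|\le k\|h_z\|+\|d_K(\nabla u)\|\le k\|h_{\bar z}\|+\|d_K(\nabla u)\| .
\]
Therefore
\[
\|\nabla h\|\le\|h_z\|+\|h_{\bar z}\|\le2\|h_{\bar z}\|\le\frac{2}{1-k}\,\|d_K(\nabla u)\|=(K+1)\,\|d_K(\nabla u)\| .\qedhere
\]
\end{proof}

\end{document}
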